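\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ess}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\zp}{\bZ_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sm}{\wedge}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Products of circle transfers and \\ the Segal conjecture for tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Segal conjecture for tori, that is of the
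Carlsson--Douglas--Dundas computation of the $p$-adic cohomotopy of the
classifying space of a torus and of the topological Frobenius homology of the
sphere.

Each character of a finite subgroup of the torus determines a circle transfer
into the fixed points of the sphere. We normalize these transfers to vanish on
the trivial character and multiply them together. The products form a map from
an already split tower to the Frobenius tower, and the homology of cyclic groups
shows that this map is a $p$-adic equivalence in the limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

For a finite $p$-group $G$, the cohomotopy of $BG$ can be read off from the
lattice of subgroups. Carlsson's theorem~\cite{carlsson} identifies
$F(BG_+,\ess)$, after $p$-completion, with the fixed points $\ess^G$ of the
equivariant sphere, and tom Dieck's theorem~\cite{tomdieck} splits those fixed
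points into classifying spaces. A torus is $p$-adically the union of its finite
$p$-subgroups, so its cohomotopy is an inverse limit of known spectra. The
difficulty lies in the maps of the inverse system, which do not respect the
splitting in any simple way.

The circle was studied by Nishida~\cite{nishida} and Ravenel~\cite{ravenel}.
Its basic feature, familiar from the work of B\"okstedt, Hsiang, and
Madsen~\cite{bhm}, is that the spectra $\Sigma^\infty BC_{p^l+}$ converge
$p$-adically to $\Sigma^{\infty}S^1\sm B\TT_+$ along the transfers; see
\cite[4.4.9]{madsen}. Feshbach~\cite{feshbach} and Lee~\cite{lee} studied the map
from fixed points to cohomotopy for general compact Lie groups. The complete
formula for the $n$-torus is due to Carlsson, Douglas, and Dundas~\cite{cdd}, who
met the inverse limit as the topological Frobenius homology $TF^{(n)}(\ess)$.
Their argument compares $\ess^G$ with the $K$-theory of finite $G$-sets, filters
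by the rank of orbits, decomposes the quotients by cotype, and splits the
filtration. It then rewrites each piece as a tower of induced spectra and
untwists that tower.

The present paper replaces these steps by one explicit map. The spectra $\ess^G$
are rings and the Frobenius is a ring map. Moreover, each summand of the tom
Dieck splitting is a product of summands belonging to single characters. It is
therefore enough to know what the Frobenius does to one character, and that is a
question about cyclic groups.

\subsection{Results and future directions}

Fix any prime $p$ and an integer $n\geq1$. Write $\TT$ for the circle and
$G_l:=C_{p^l}^{\times n}\subset\TT^n$, for $l\geq0$. A subscript $p$ on a
spectrum denotes $p$-completion. Following~\cite{cdd}, a subgroup
$K\subseteq G_l$ has \emph{rank} $k$ and \emph{cotype} $c=\{c_1,\dots,c_k\}$, an
unordered collection of integers $0\leq c_i<l$, if
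$$G_l/K\cong C_{p^{l-c_1}}\times\dots\times C_{p^{l-c_k}}.$$
The group $GL_n(\zp)$ acts on $G_l$. Let $\Gamma_{l,k,c}$ be the stabilizer of
the subgroup
$$K_{l,k,c}:=C_{p^{c_1}}\times\dots\times C_{p^{c_k}}\times C_{p^l}^{\times(n-k)}.$$

\begin{theorem}[The Segal conjecture for tori]\label{thm-main}
There is an equivalence
$$F(B\TT^n_+,\ess_p)\simeq TF^{(n)}(\ess)_p,$$
and the homotopy groups of this spectrum are
$$\pi_*(TF^{(n)}(\ess)_p)\cong\prod_{k,c}\lim_l\Big(\bZ[GL_n(\zp)/\Gamma_{l,k,c}]
\otimes\pi_*(\Sigma^\infty S^k\sm B\TT^k_+)/p^l\Big).$$
Here $0\leq k\leq n$, the cotype $c$ runs over the unordered collections of $k$
nonnegative integers, and $l$ runs over the integers exceeding the entries of
$c$. Requiring the entries of $c$ to be positive gives an isomorphic product.
The factor with $k=0$ is $\pi_*(\ess_p)$, and the remaining factors form the
reduced cohomotopy $\pi_*F(B\TT^n,\ess_p)$.
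\end{theorem}

In~\cite{cdd} the product is displayed over $1\leq k\leq n$ and positive
cotypes. By the last two sentences of the theorem, that expression computes the
reduced cohomotopy. In the unreduced statement the factor $k=0$ has to be
included, since all the others vanish in degree zero.

Our proof splits the spectrum itself, and so the answer can also be put as
follows.

\begin{cor}\label{cor-main}
There is an equivalence
$$F(B\TT^n_+,\ess_p)\simeq\ess_p\times\prod_{k=1}^n\prod_{\bN}
(\Sigma^\infty S^k\sm B\TT^k_+)_p.$$
\end{cor}

As in~\cite{cdd}, we quote the Segal conjecture for finite groups. It enters
only in the first assertion of the theorem. The computation of $TF^{(n)}(\ess)$
uses the tom Dieck splitting, standard properties of transfers, and Serre's
finiteness theorem. No result of~\cite{cdd} is assumed. We do owe to that paper
the passage to the tower $\{G_l\}$, the indexing by rank and cotype, and the use
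of smash products of circle transfers. What we add is the normalization and the
multiplicative argument of section~\ref{sec-model}.

The other main result of~\cite{cdd}, on the relations among the operators $R$,
$F$, $V$, and $d$, is independent of the Segal conjecture and is not our
subject. It would be interesting to trace the restriction operators through our
map, with a view to the attaching maps for diagonal cyclic homology left open in
the appendix of~\cite{cdd}.

\section{The Frobenius tower of the sphere}

In this section we collect the standard facts we need, and identify both sides
of the first equivalence of Theorem~\ref{thm-main} with the limit of one tower.
From now on we omit $\Sigma^\infty$, homology has coefficients in $\FF_p$, and
equations between maps of spectra hold up to homotopy. We abbreviate
$$P:=S^1\sm B\TT_+,\qquad\text{so that}\qquad P^{\sm k}\simeq S^k\sm B\TT^k_+.$$

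\subsection{Fixed points and transfers}

For a compact abelian Lie group $G$, let $\ess^G$ be the genuine fixed points of
the $G$-sphere spectrum. This is a ring spectrum, and a homomorphism
$\phi\colon H\to G$ induces a ring map $\phi^*\colon\ess^G\to\ess^H$,
functorially in $\phi$. Given maps $a\colon X\to\ess^G$ and $b\colon Y\to\ess^G$,
we write $a\cdot b\colon X\sm Y\to\ess^G$ for their product. The Adams
isomorphism~\cite[II.7]{lms} and the collapse $EG_+\to S^0$ define a map
$$w_G\colon S^{\dim G}\sm BG_+\simeq(\Sigma^\infty_G EG_+)^G\longrightarrow\ess^G.$$
These maps have the following well-known properties. See \cite{lms} and
\cite[\S4]{madsen}; the case of finite abelian groups is reviewed
in~\cite[\S4]{malkiewich}.

\begin{enumerate}
\item[1.] \emph{Restriction.} If $i\colon H\subset G$ is an inclusion of closed
subgroups of $\TT$, then $i^*w_G=w_H\circ\tr$, where $\tr$ is the transfer of the
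bundle $BH\to BG$. For $G=\TT$ and $H$ finite this is the circle transfer
$P\to BH_+$, which induces the connecting map of the Gysin sequence.

\item[2.] \emph{Products.} If $G$ and $H$ are finite, then
$w_{G\times H}=(\mathrm{pr}_1^*w_G)\cdot(\mathrm{pr}_2^*w_H)$ under an
equivalence $B(G\times H)_+\simeq BG_+\sm BH_+$.

\item[3.] \emph{The tom Dieck splitting} \cite{tomdieck}, \cite[V.11.1]{lms}. If
$G$ is finite and $q_K\colon G\to G/K$ is the projection, then the maps
$q_K^*w_{G/K}$ sum to an equivalence
$\bigvee_{K\subseteq G}B(G/K)_+\simeq\ess^G$.
\end{enumerate}

\noindent For property 2, note that the external product
$$(\Sigma^\infty_GX_+)^G\sm(\Sigma^\infty_HY_+)^H\to
(\Sigma^\infty_{G\times H}(X\times Y)_+)^{G\times H}$$
is an equivalence for free complexes $X$ and $Y$. Indeed both sides preserve
homotopy colimits in each variable, and for $X=G$ and $Y=H$ the Wirthm\"uller
isomorphism identifies the map with $\ess\sm\ess\simeq\ess$. Now take $X=EG$ and
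$Y=EH$.

\subsection{Frobenius homology and cohomotopy as homotopy limits}

By definition, $TF^{(n)}(\ess)$ is the homotopy limit of the spectra
$\Lambda_X(\ess)^{L_\alpha}$ along the inclusions of fixed points. Here
$\Lambda_X$ is the Loday construction~\cite{bcd} on the $p$-adic $n$-torus $X$,
the matrix $\alpha$ is an injective endomorphism of $\zp^n$, and
$L_\alpha=\alpha^{-1}\zp^n/\zp^n$. The indexing category has one arrow
$\alpha\to\beta$ if $L_\beta\subseteq L_\alpha$, and none otherwise. We write
$F\colon\ess^{G_l}\to\ess^{G_{l-1}}$ for the inclusion of fixed points, and call
it the Frobenius.

\begin{prop}\label{prop-tower}
There are equivalences
$$TF^{(n)}(\ess)\simeq\holim_l\ess^{G_l}\qquad\text{and}\qquad
F(B\TT^n_+,\ess_p)\simeq\big(\holim_l\ess^{G_l}\big)_p.$$
\end{prop}

\begin{proof}
Every $L_\alpha$ lies in some $G_l=L_{p^l}$, so the limit defining
$TF^{(n)}(\ess)$ may be taken over the $G_l$. It remains to recall why the unit
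$\ess\to\Lambda_X(\ess)$ is a $G$-equivalence when a finite group $G$ acts freely
on $X\neq\emptyset$. In the model of~\cite{bds} this is a tautology, because
$\Lambda_X(\ess)=\ess\otimes X=\ess$. In the model of~\cite{bcd}, suppose first
that $X$ is a finite set. The value of $\Lambda_X(\ess)$ on a finite based
$G$-complex $Z$ is then
$$\hocolim_{i\in\mathcal I^X}\Omega^{V_i}\Sigma^{V_i}Z,\qquad
V_i=\bigoplus_{x\in X}\bR^{i(x)},$$
where $\mathcal I$ is the category of finite sets and injections. For the indices
$i$ fixed by a subgroup $H$, the $V_i$ are the multiples of the regular
representation of $H$. By B\"okstedt's approximation lemma~\cite[\S2.2]{dgm}, the
$H$-fixed points are thus those of the equivariant stabilization $Q_GZ$. Letting
$Z$ run over the representation spheres, we see that the unit is a
$G$-equivalence, and that the levelwise fixed points of $\Lambda_X(\ess)$ are its
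genuine fixed points. Both conclusions pass to filtered colimits and
realizations, and so to all free $X\neq\emptyset$. This gives the first
equivalence.

The map $\hocolim_lBG_l\to B\TT^n$ has fiber
$\hocolim_l\TT^n/G_l\simeq K(\bZ[1/p]^n,1)$, and so is an isomorphism on mod $p$
homology. Hence $F(B\TT^n_+,\ess_p)\simeq\holim_lF(BG_{l+},\ess)_p$. The Segal
conjecture for finite $p$-groups~\cite{carlsson} states that
$\ess\to F(E\TT^n_+,\ess)$ induces a $p$-adic equivalence
$\ess^{G_l}\to F(BG_{l+},\ess)$ on $G_l$-fixed points. Since completion commutes
with homotopy limits, the second equivalence follows.
\end{proof}

\section{A split model for the Frobenius tower}\label{sec-model}

We now construct a tower of wedges of the spectra $P^{\sm k}$, and show that it
has the same $p$-adic limit as the Frobenius tower.

Let $\widehat G_l\cong(\bZ/p^l)^n$ be the character group of $G_l$, written
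additively. A bar denotes restriction of characters from $G_l$ to $G_{l-1}$.
Since $G_{l-1}$ consists of the $p$-th powers in $G_l$, we have $\bar\chi=0$
exactly when $p\chi=0$. For a subgroup $A\subseteq\widehat G_l$, it follows that
$\bar A\cong A/A[p]$, where $A[p]$ is the subgroup killed by $p$. Let $\rk A$ be
the minimal number of generators of $A$.

\begin{definition}
Set
$$Y_l:=\bigvee_{A\subseteq\widehat G_l}P^{\sm\rk A},$$
where $P^{\sm0}=\ess$. The map $Y_l\to Y_{l-1}$ takes the summand $A$ identically
to the summand $\bar A$ if $\rk\bar A=\rk A$, and to the basepoint otherwise.
\end{definition}

\begin{theorem}\label{thm-model}
There is a map of towers $f_l\colon Y_l\to\ess^{G_l}$, with $f_0$ the identity of
$\ess$, that induces an equivalence
$$\big(\holim_lY_l\big)_p\simeq\big(\holim_l\ess^{G_l}\big)_p.$$
\end{theorem}

\subsection{Products of normalized transfers}

For a character $\chi\colon G_l\to\TT$, define maps $P\to\ess^{G_l}$ by
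$$t_\chi:=\chi^*w_\TT,\qquad u_\chi:=t_\chi-t_0.$$
Functoriality gives $Ft_\chi=t_{\bar\chi}$, and so
\begin{equation}\label{eq-u}
Fu_\chi=u_{\bar\chi},\qquad u_0=0.
\end{equation}

A \emph{basis} of $A$ is a list $(\chi_1,\dots,\chi_k)$ of nonzero elements with
$A=\bigoplus_i\langle\chi_i\rangle$; necessarily $k=\rk A$. We choose a basis for
every $A\subseteq\widehat G_l$, by induction on $l$, as follows.

\begin{itemize}
\item If $A$ has a cyclic summand of order $p$, which is to say
$\rk\bar A<\rk A$, choose any basis. It contains a character of order $p$, whose
restriction is zero.

\item Otherwise, choose any lifts $\chi_i\in A$ of the chosen basis of $\bar A$.
They generate $A$, because $A[p]\subseteq pA$. The order of $\chi_i$ is $p$ times
that of $\bar\chi_i$, so the product of their orders is $p^k|\bar A|=|A|$. They
therefore form a basis.
\end{itemize}

\noindent Define $f_l$ on the summand $A$, with chosen basis
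$(\chi_1,\dots,\chi_k)$, to be
$$f_A:=u_{\chi_1}\cdots u_{\chi_k}\colon P^{\sm k}\longrightarrow\ess^{G_l}.$$
For $A=0$ this is the unit. As $F$ is a ring map, \eqref{eq-u} gives
$Ff_A=u_{\bar\chi_1}\cdots u_{\bar\chi_k}$. This is null in the first case above,
and is $f_{\bar A}$ in the second. Thus the squares
$$
\begin{CD}
Y_l@>{f_l}>>\ess^{G_l}\\
@VVV@VV{F}V\\
Y_{l-1}@>{f_{l-1}}>>\ess^{G_{l-1}}
\end{CD}
$$
commute up to homotopy. A choice of one homotopy for each $l$ makes $f$ a map of
towers. No further coherence is required, because the indexing category of a
tower is free.

\begin{remark}
The tom Dieck summands of a fixed rank do not form a subtower: a free
$C_p$-orbit, for instance, restricts to $p$ fixed points. Correspondingly, a
product of the unnormalized maps $t_\chi$ need not be killed by $F$ when the rank
drops. Subtracting $t_0$ repairs this and, as we will see, changes nothing in
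homology.
\end{remark}

\subsection{The Frobenius in homology}

We need one calculation, and it involves only cyclic groups.

\begin{lemma}\label{lem-cyclic}
Let $C\subset\TT$ be a nontrivial finite $p$-group, and let $C'\subset C$ be the
subgroup of index $p$.
\begin{enumerate}
\item[1.] The transfer maps $H_*P$ isomorphically onto $H_{\mathrm{odd}}(BC)$.
\item[2.] The transfer $H_*(BC)\to H_*(BC')$ vanishes in even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler class of the circle bundle $BC\to B\TT$ is divisible by $p$. The Gysin
sequence therefore breaks into short exact sequences
$$0\to H_{j-1}(B\TT)\xrightarrow{\tr}H_j(BC)\to H_j(B\TT)\to0,$$
and the first part follows. The same sequence for $C'$ shows that
$H_{\mathrm{even}}(BC')$ injects into $H_*(B\TT)$; this also holds if $C'$ is
trivial. Hence it injects into $H_*(BC)$. The transfer followed by this injection
is multiplication by $p$, which is zero.
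\end{proof}

\begin{prop}\label{prop-homology}
The map $H_*Y_l\to H_*\ess^{G_l}$ is injective, and the Frobenius carries all of
$H_*\ess^{G_l}$ into the image of $H_*Y_{l-1}$.
\end{prop}

\begin{proof}
For a character $\chi$ of $G_l$ with image $C_\chi\subset\TT$, let
$s_\chi:=\chi^*w_{C_\chi}\colon BC_{\chi+}\to\ess^{G_l}$. By the restriction
property,
\begin{equation}\label{eq-s}
t_\chi=s_\chi\circ\tr,\qquad Fs_\chi=s_{\bar\chi}\circ\tr.
\end{equation}
In the second equation the transfer belongs to $C_{\bar\chi}\subseteq C_\chi$,
which has index $p$ when $\chi\neq0$.

Subgroups $K\subseteq G_l$ correspond to their annihilators
$A\subseteq\widehat G_l$, and the basis $(\chi_1,\dots,\chi_k)$ of $A$ identifies
$G_l/K$ with $C_{\chi_1}\times\dots\times C_{\chi_k}$. By the product property,
the tom Dieck summand of $K$ is included by $s_{\chi_1}\cdots s_{\chi_k}$. We
therefore have an isomorphism
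\begin{equation}\label{eq-split}
\bigoplus_{A\subseteq\widehat G_l}H_*(BC_{\chi_1})\otimes\dots\otimes H_*(BC_{\chi_k})
\xrightarrow{\ \cong\ }H_*\ess^{G_l}
\end{equation}
taking $x_1\otimes\dots\otimes x_k$ to the product
$s_{\chi_1}(x_1)\cdots s_{\chi_k}(x_k)$.

The map $t_0$ factors through $\ess$, while $H_*P$ lies in odd degrees, so $t_0$
is zero in homology. Thus $u_\chi$ agrees in homology with $s_\chi\circ\tr$. By
the first part of Lemma~\ref{lem-cyclic}, the map $f_l$ takes $H_*Y_l$
isomorphically onto the span of the products in~\eqref{eq-split} in which every
$x_i$ has odd degree.

These products are carried by $F$ into the image of $H_*Y_{l-1}$, since $f$ is a
map of towers. Each of the remaining products has a factor $s_\chi(x)$ with
$\chi\neq0$ and $x$ of even degree. By~\eqref{eq-s} and the second part of
Lemma~\ref{lem-cyclic}, the ring map $F$ kills that factor, and so kills the
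product.
\end{proof}

\subsection{Passage to the homotopy limit}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Let $Q_l$ be the cofiber of $f_l$. These spectra are connective. By
Proposition~\ref{prop-homology}, $H_*Q_l$ is the cokernel of
$H_*Y_l\to H_*\ess^{G_l}$, and the maps $H_*Q_l\to H_*Q_{l-1}$ are zero.

Consider the spectra $E$ such that, for every $j$, the tower $\pi_j(Q_l\sm E)$ is
pro-zero, meaning that each term receives the zero map from some later term. This
class contains $H\FF_p$ and is closed under shifts and extensions. The homotopy
groups of the Moore spectrum $\ess/p$ are finite $p$-groups, so the class
contains each Postnikov section $\tau_{\leq j}(\ess/p)$. By connectivity,
$$\pi_j(Q_l\sm\ess/p)\cong\pi_j(Q_l\sm\tau_{\leq j}(\ess/p)),$$
so it contains $\ess/p$ as well. Both $\lim$ and $\lim^1$ vanish on pro-zero
towers. Hence $(\holim_lQ_l)\sm\ess/p\simeq\holim_l(Q_l\sm\ess/p)$ is
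contractible, and $\holim_lf_l$ is a $p$-adic equivalence.
\end{proof}

\section{The homotopy groups of $TF^{(n)}$ for the sphere}

It remains only to sort the summands of $Y_l$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The first assertion follows from Proposition~\ref{prop-tower}. For the rest,
index the summands of $Y_l$ by the subgroups $K\subseteq G_l$, in place of their
annihilators $A$. The group $A$ is dual to $G_l/K$, and $\bar A$ is the
annihilator of $K\cap G_{l-1}$. Let $X_{l,k,c}$ be the set of subgroups of rank
$k$ and cotype $c$. It is empty unless $l$ exceeds the entries of $c$.

Passing from $A$ to $\bar A\cong A/A[p]$ divides the order of each cyclic summand
by $p$. So if the rank is preserved, then so is the cotype. For each $l$ only
finitely many of the sets $X_{l,k,c}$ are nonempty, and the tower $Y_l$ is
therefore the product of the towers $(X_{l,k,c})_+\sm P^{\sm k}$. By
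Proposition~\ref{prop-tower} and Theorem~\ref{thm-model},
\begin{equation}\label{eq-product}
TF^{(n)}(\ess)_p\simeq\prod_{k,c}\holim_l\big((X_{l,k,c})_+\sm P^{\sm k}\big)_p.
\end{equation}

By the elementary divisor theorem, $GL_n(\zp)$ moves any subgroup in $X_{l,k,c}$
to $K_{l,k,c}$. Thus $X_{l,k,c}\cong GL_n(\zp)/\Gamma_{l,k,c}$. For $l$ exceeding
the entries of $c$, the map $X_{l+1,k,c}\to X_{l,k,c}$ is equivariant and takes
$K_{l+1,k,c}$ to $K_{l,k,c}$, so it is the projection of coset spaces. In
particular it is surjective, and no $\lim^1$ term arises. The group
$N:=\pi_j(P^{\sm k})$ is finitely generated, so $\pi_j$ of the $(k,c)$-factor
of~\eqref{eq-product} is
$$\lim_l\,\bZ[X_{l,k,c}]\otimes N\otimes\zp
\;\cong\;\lim_{l,m}\,\bZ[X_{l,k,c}]\otimes N/p^m
\;\cong\;\lim_l\,\bZ[X_{l,k,c}]\otimes N/p^l.$$
This is the stated formula.

Taking preimages under the $p$-th power map $G_{l+1}\to G_l$ gives equivariant
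bijections $X_{l,k,c}\cong X_{l+1,k,c+1}$, compatible as $l$ varies, where $c+1$
is obtained by adding one to each entry. The factors for $c$ and $c+1$ are
therefore isomorphic, and so the product may equally be taken over positive
cotypes.

Finally, restriction to the basepoint $F(B\TT^n_+,\ess_p)\to\ess_p$ is the
projection to the stage $l=0$ of the tower. As $f_0$ is the identity, this is the
projection of~\eqref{eq-product} onto the factor $k=0$. Its fiber
$F(B\TT^n,\ess_p)$ is the product of the other factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
A surjection of finite sets $X'\to X$ has a section. Stably, then,
$X'_+\to X_+$ is the projection away from a finite wedge of copies of $\ess$.
Each factor of~\eqref{eq-product} is consequently a nonempty countable product of
copies of $(P^{\sm k})_p$. For $k=0$ there is a single copy, and for each
$1\leq k\leq n$ there are countably infinitely many cotypes.
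\end{proof}

\begin{thebibliography}{99}

\bibitem{bhm} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic
trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993),
465--539.

\bibitem{bcd} M.~Brun, G.~Carlsson, and B.~I. Dundas, \emph{Covering homology},
Adv. Math. \textbf{225} (2010), 3166--3213.

\bibitem{bds} M.~Brun, B.~I. Dundas, and M.~Stolz, \emph{Equivariant structure on
smash powers}, arXiv:1604.05939.

\bibitem{carlsson} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's
Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem{cdd} G.~Carlsson, C.~L. Douglas, and B.~I. Dundas, \emph{Higher
topological cyclic homology and the Segal conjecture for tori}, arXiv:0803.2745.

\bibitem{tomdieck} T.~tom Dieck, \emph{Orbittypen und \"aquivariante Homologie
II}, Arch. Math. \textbf{26} (1975), 650--662.

\bibitem{dgm} B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy, \emph{The local
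structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{feshbach} M.~Feshbach, \emph{The Segal conjecture for compact Lie
groups}, Topology \textbf{26} (1987), 1--20.

\bibitem{lee} C.-N. Lee, \emph{Stable splittings of the dual spectrum of the
classifying space of a compact Lie group}, Trans. Amer. Math. Soc. \textbf{331}
(1992), 77--111.

\bibitem{lms} L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant
stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{madsen} I.~Madsen, \emph{Algebraic $K$-theory and traces}, Current
Developments in Mathematics 1995, International Press, 191--321.

\bibitem{malkiewich} C.~Malkiewich, \emph{The topological cyclic homology of the
dual circle}, arXiv:1610.06898.

\bibitem{nishida} G.~Nishida, \emph{On the $S^1$-Segal conjecture}, Publ. Res.
Inst. Math. Sci. \textbf{19} (1983), 1153--1162.

\bibitem{ravenel} D.~C. Ravenel, \emph{The Segal conjecture for cyclic groups and
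its consequences}, Amer. J. Math. \textbf{106} (1984), 415--446.

\end{thebibliography}

\end{document}
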